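# Symplectic Duality for Strongly Tempered Hyperspherical Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a form of 3d mirror symmetry that holds in every Lie type. To a strongly tempered, anomaly-free hyperspherical $G$-variety $M$ we attach the superconformal index of its Hamiltonian reduction with $T^*(G/B)$. We show that this index is a product of two vertex functions, and we evaluate both as products of $q$-binomial series. It follows that the half-index of $M$ equals a $q$-Selberg integral over the Langlands dual group, as S-duality predicts. The result covers the Gross–Prasad and Ginzburg–Rallis varieties and their analogue in type $E_7$.

## 1. Introduction

Symplectic duality, or 3d mirror symmetry, predicts that the vertex functions of dual varieties determine each other [AO]. Dinkins [D] proved a case of this for $T^*Gr(k,n)$. His proof uses the product formula [DS] for the vertex function of a zero-dimensional quiver variety, and it also evaluates a $q$-Selberg integral. Botta and Dinkins [BD] have since treated bow varieties of finite type $A$.

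In physics these dualities come from the S-duality of boundary conditions for a group $G$ and its Langlands dual $G^\vee$ [GW]. The basic boundary conditions are the hyperspherical varieties of relative Langlands duality [BSV], [Na]. Bow varieties are assembled from a few examples for $GL_n$. Here we study the duality for arbitrary $G$.

Let $q=st$, where $s$ and $t$ play the roles of $\hbar$ and $\hbar^!$ in [D], and let $\varphi(x)=\prod_{i\ge0}(1-xq^i)$. A hyperspherical variety has the form $M=G\times^HN$. Its *half-index* $I_M$ is an explicit integral over a maximal torus of $H$. Our main result states that if $M$ is strongly tempered and anomaly-free, then

$$I_M=\frac{\varphi(q)^r}{|W|\,\varphi(s)^r}\oint_{T^\vee}\prod_{\alpha\in R}\frac{\varphi(z^{\alpha^\vee})}{\varphi(sz^{\alpha^\vee})}\prod_{\theta\in\Theta}\frac{\varphi(st^{1/2}z^\theta)}{\varphi(t^{1/2}z^\theta)}.\tag{1}$$

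Here $r$ is the rank of $G$, and $\Theta$ is a Weyl-invariant multiset of weights of $G^\vee$, read off from the walls of a GIT problem. The right side is the half-index of a vector space with weights $\Theta$, with $s$ and $t$ exchanged. In one example $\Theta$ consists of the $56$ minuscule weights of $E_7$, and the seven-dimensional integral (1) equals

$$\frac{\varphi(q)}{2\varphi(t)}\prod_{d\in\{2,5,6,8,9,12\}}\frac{\varphi(ts^d)}{\varphi(s^d)}\oint\prod_{\pm}\frac{\varphi(x^{\pm1})\,\varphi(ts^5x^{\pm1})\,\varphi(ts^9x^{\pm1})}{\varphi(tx^{\pm1})\,\varphi(s^5x^{\pm1})\,\varphi(s^9x^{\pm1})}.$$

For $H=1$, formula (1) is Macdonald's constant term identity [Che], which we use to fix one constant. For interfaces between classical groups, such identities have been proposed, tested, and in some cases proved in [GO], [HO]. We know of no earlier general result, or of any with $H\neq1$ for exceptional $G$. The unramified period computations of [WZ], [MWZ] are $p$-adic counterparts. Our proof needs neither a classification nor a polarization of $M$.

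We deduce (1) from a mirror symmetry statement. The reduction of $M\times T^*(G/B)$ by $G$ is a point, and the corresponding gauge theory is expected to be mirror to free hypermultiplets [Ga]. We prove this for the superconformal index.

The proof has two parts. First we show that the index is a product of two vertex functions. Factorizations of this kind are familiar in physics [BCZ]. The difficulty is to cancel the residues that do not come from a vacuum, and we do this with Hochster's theta pairing. Second, we compare the factorizations for different stability conditions. Crossing a wall changes the vertex function by $q$-binomial series, and this determines it. The resulting product is an analogue of the formula of [DS].

Section 2 introduces the varieties. Section 3 builds a kernel from the vertex function of $T^*(G/B)$. Section 4 states the theorems and gives examples, and Section 5 contains their proofs.

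## 2. Three varieties

Let $G$ be a connected complex reductive group of rank $r$ with degrees $d_1,\dots,d_r$, and identify $\mathfrak g$ with $\mathfrak g^*$. We identify a representation of a torus with its character, a sum of monomials $c$. The weights of a space always mean the weights of its coordinate functions.

### 2.1. The variety $M$

Fix a connected reductive subgroup $H\subset G$, an $\mathfrak{sl}_2$-triple $(e,h,e^-)$ centralized by $H$ (possibly zero), and a symplectic representation $S$ of $H$. Write $T_H,\Lambda_H,W_H$ for a maximal torus of $H$, its cocharacter lattice and its Weyl group. Let $\mathfrak g_j$ be the $j$-eigenspace of $h$, and let $\mathfrak g_e$ be the centralizer of $e$.

A torus $\mathbb C^\times_s$ acts with weight $s^{1+j/2}$ on the linear functions $\mathfrak g_j$ and with weight $s^{1/2}$ on $S$. It contracts the Slodowy slice $\mathcal S=e+\mathfrak g_{e^-}$ to $e$. The characters of $\mathfrak g$ and $\mathfrak g_e$ will be evaluated at $\tilde x=xs^{h/2}$ for $x\in T_H$.

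Let $\mu:\mathcal S\times S\to\mathfrak h^*$ be the moment map. Then $N=\mu^{-1}(0)$ is a vector space with character $s\mathfrak g_e+s^{1/2}S-s\mathfrak h$, and $M=G\times^HN$ is a Hamiltonian $G$-variety. For $m\in\Lambda_H\otimes\mathbb R$ put $|U|_m=\sum_{c\in U}|\langle c,m\rangle|$ and

$$\Delta(m)=\tfrac14\big(|\mathfrak g_e|_m+|S|_m-2|\mathfrak h|_m\big).$$

**Definition 1.** We call $M$ *strongly tempered* if the following two conditions hold.

(a) The group $H$ acts generically freely on $N$, we have $\dim N=\dim H+r$, and $\mathbb C[N]^H$ has Hilbert series $\prod_i(1-s^{d_i})^{-1}$.

(b) $\Delta(m)>0$ for all $m\ne0$.

We call $M$ *anomaly-free* if the following holds.

(c) For each root $\alpha$ of $H$ such that $\alpha/2$ is a character of $T_H$, an even number of the weights of $S\oplus\mathfrak g_1$ are positive odd multiples of $\alpha/2$.

Condition (a) expresses multiplicity one, and (b) is a convergence condition; compare [MWZ, §1.2]. We assume (a)–(c) throughout.

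**Lemma 1.** *(i) The map $N/\!/H\to\mathfrak g/\!/G$ is an isomorphism, and the generic fiber of $N$ over it is one free orbit. (ii) The centralizer of $T_H$ and $h$ is a maximal torus $T$ of $G$.*

*Proof.* Since $G$ acts generically freely on $M$, the moment map of $M$ is dominant. So $\mathbb C[\mathfrak g]^G\to\mathbb C[N]^H$ is injective, and it is bijective by (a). The generic fiber of $M\to M/\!/G$ is connected of dimension $\dim G$. The moment map is a submersion along this fiber, so every orbit in it is open. This proves (i).

Let $\mathfrak l$ be the centralizer of $T_H$. The space $N^{T_H}$ has dimension at least $\dim\mathfrak l_e-\dim T_H$, and it maps to $N/\!/H$ with finite fibers. Its image comes from elements of $\mathfrak l$ orthogonal to $\mathfrak t_H$, so has dimension at most $r-\dim T_H$. Hence $e$, and therefore $h$, is regular in $\mathfrak l$. ∎

Let $R,W,P,\Lambda$ be the roots, Weyl group, characters and cocharacters of $T$. Fix positive roots, and let $\rho,\rho^\vee$ be the half-sums of the positive roots and coroots.

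### 2.2. The variety $Y$

Let $\mathcal B$ be the flag variety. At the fixed point $w\in W$, the weights of $T^*\mathcal B$ are

$$\mathcal T^0_w=\sum_{\alpha>0}\big((wx)^{-\alpha}+s(wx)^\alpha\big),$$

and the line bundle $L_n$, $n\in P$, has weight $(wx)^n$. It is ample for strictly dominant $n$.

Let $\tilde{\mathcal S}\subset T^*\mathcal B$ be the preimage of $\mathcal S$, and put $Y=\tilde{\mathcal S}\times S$. This is a smooth Hamiltonian $H$-variety, projective over an affine variety. We again write $\mu$ for its moment map. By Lemma 1, the fixed points of $T_H\times\mathbb C^\times_s$ form a subset $W^e\subset W$. The cotangent complex of the reduction has character

$$\mathcal T_w=\mathcal T^0_w(\tilde x)+U,\qquad U=s\mathfrak g_e-s\mathfrak g+s^{1/2}S-(1+s)\mathfrak h .$$

Note that $\frac14|\mathcal T_w|_m=\Delta(m)$.

An *edge* is a line in $\Lambda_H\otimes\mathbb R$ cut out by weights of $\mathfrak g\oplus S$. A *wall* is a hyperplane in $P\otimes\mathbb R$ orthogonal to a coroot or to a $W$-translate of an edge. The walls divide $P\otimes\mathbb R$ into *chambers*.

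Let $\xi$ lie in a dominant chamber $C$. By the Hilbert–Mumford criterion, $L_\xi$-semistability on $\mathcal B\times\mathfrak g\times S\times\mathfrak h$ depends only on $C$, and semistable points have finite stabilizers in $H$.

### 2.3. The reduction of $Y$

**Lemma 2.** *For $\xi\in C$, the semistable locus of $\mu^{-1}(0)\subset Y$ is one free $H$-orbit.*

*Proof.* Replace $T^*\mathcal B$ by the Grothendieck family over $\mathfrak t$. Stabilizers are finite, so the reduction is a Deligne–Mumford stack which is smooth over $\mathfrak t$. Its relative dimension is $\dim N-\dim H-r=0$. By Lemma 1 it is proper over $\mathfrak t$, and its generic fiber is a point. A proper étale map of this kind is an isomorphism. ∎

We write $s^{a(n)}$ for the weight of $L_n$ on the quotient point. The linear function $a$ depends on $C$.

## 3. Vertex functions for $T^*\mathcal B$

From now on $0<s<1$, the number $t>0$ is sufficiently small in terms of $s$ and $M$, and $\log t/\log s$ is irrational. The symbol $\oint$ denotes the normalized integral over a compact torus. Put $\operatorname{val}x=\log|x|/\log q$, and

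$$(x)_j=\frac{\varphi(x)}{\varphi(q^jx)},\qquad \vartheta(x)=\varphi(x)\varphi(q/x),\qquad [u]=q^{u(u-1)/2}\vartheta(q^u).$$

Then $[-u]=[u+1]=-[u]$.

### 3.1. The Harish-Chandra series

In type $A$ the vertex function of $T^*\mathcal B$ is the basic Harish-Chandra series [D, §5], and we use this series in all types. Let $t=q^k$, $X=q^u\in T$ and $Z=q^v\in T^\vee$.

**Proposition 1** (Stokman [St]). *There is a power series $\psi(X,Z)$ in the $X^\alpha$ and $Z^{\alpha^\vee}$, $\alpha$ simple, with the following properties. Put*

$$E(u,v)=q^{\langle v,u\rangle+k\langle\rho,u\rangle+k\langle v,\rho^\vee\rangle}\psi(X,Z),\qquad\Phi(X,Z)=\frac{\psi(X,Z)}{\psi(X,0)}.$$

1. *The function $\psi\prod_{\alpha>0}\varphi(sX^\alpha)\varphi(sZ^{\alpha^\vee})$ is entire, and $\psi(X,0)=\prod_{\alpha>0}\varphi(qX^\alpha)/\varphi(sX^\alpha)$. The function $E$ is symmetric under $(u,R)\leftrightarrow(v,R^\vee)$.*

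2. *Let $\nu$ run over the short roots of an irreducible component of $R$, and let $\tau_\nu$ shift $v$ by $\nu$. Then $E$ is an eigenfunction, with eigenvalue $\sum_\nu X^\nu+\mathrm{const}$, of*
$$\sum_\nu A_\nu(Z)(\tau_\nu-1),\qquad A_\nu(Z)=\prod_{\alpha:\ j=\langle\nu,\alpha^\vee\rangle>0}t^{-j/2}\frac{(tZ^{\alpha^\vee})_j}{(Z^{\alpha^\vee})_j}.$$

3. *For simple $\alpha$, with $u_\alpha=\langle\alpha,u\rangle$ and $v_\alpha=\langle v,\alpha^\vee\rangle$,*
$$E(s_\alpha u,v)=\frac{[k][v_\alpha-u_\alpha]\,E(u,v)+[u_\alpha][v_\alpha+k]\,E(u,s_\alpha v)}{[v_\alpha][k+u_\alpha]}.$$

4. *For simple $\alpha$, the terms of $\Phi$ involving only $Z^{\alpha^\vee}$ sum to ${}_2\phi_1(t,tX^\alpha;qX^\alpha;q,sZ^{\alpha^\vee})$.*

These are Theorems 1.1, 1.3, 1.6 and Proposition 1.7 of [St], together with the rank reduction used there, for untwisted reduced data with equal parameters. Stokman's variables are $(-u,w_0v)$. He also allows poles on $X^\alpha\in-q^{\mathbb Z}$ and dually. Part 3 excludes them, because $\psi$ is holomorphic where all $|X^\alpha|\le1$.

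We write $\psi=\sum\psi_\gamma Z^\gamma$ and $\Phi=\sum\Phi_\gamma Z^\gamma$. The coefficients are zero unless $\gamma$ is a sum of positive coroots. The first part of the next lemma is the quasi-invariance condition of Chalykh [Cha].

**Lemma 3.** *(i) If $\beta\in R$ and $\langle\beta,u\rangle\in\mathbb Z$, then $E(ws_\beta u,v)=E(wu,v)$ for all $w$.*

*(ii) For each $\epsilon>0$ there is $\epsilon'>0$ such that $\Phi(X,Z)=O(e^{\epsilon|\operatorname{val}X|})$. The bound is uniform for $|Z^{\alpha^\vee}|\le1+\epsilon'$, $\alpha$ simple, and for $X$ at a fixed distance from the hypersurfaces $X^\beta\in q^{\mathbb Z}$.*

*Proof.* Iterating part 3 expresses $E(wu,v)$ through the $E(u,\sigma v)$, $\sigma\in W$. The coefficients are periodic in $u$, and their poles in $u$ lie on $X^\beta\in tq^{\mathbb Z}$. Part 3 gives (i) for $w=1$ and simple $\beta$. The expansion then gives it for all $w$, and hence for all $\beta$.

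For (ii), use the expansion to move $\operatorname{val}X$ to its dominant representative $\operatorname{val}_+X$. On the torus $|Z^{\alpha^\vee}|=1+\epsilon'$ and away from the poles, this gives

$$\psi=O\big(t^{\langle\rho,\operatorname{val}_+X-\operatorname{val}X\rangle}e^{\epsilon|\operatorname{val}X|}\big).$$

The power of $t$ is the order of magnitude of $\psi(X,0)$. The maximum principle finishes the proof. ∎

Since $\psi$ depends only on the image of $X$ in the adjoint torus, (i) applies on every component of $X^\beta\in q^{\mathbb Z}$.

### 3.2. The kernel

For a cocharacter $m$, define multiplicative functions of virtual characters by

$$\lambda(c)=1-c,\qquad\Omega_m(c)=t^{|\langle c,m\rangle|/4}\,\frac{\varphi(tcq^{|\langle c,m\rangle|/2})}{\varphi(cq^{|\langle c,m\rangle|/2})}.$$

In both, the factor $1-c$ is omitted when $c$ is trivial. Put $c^*=s/c$ and

$$X=xq^{m/2},\quad X'=xq^{-m/2},\quad Z=zq^{n/2},\quad Z'=z^{-1}q^{n/2}.$$

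The quasi-periodicity of $\vartheta$ gives, for either sign of $\langle c,m\rangle$,

$$\Omega_m(c+c^*)=t^{\langle c,m\rangle/2}\,\frac{\varphi(tc(X))}{\varphi(c(X))}\,\frac{\varphi(tc^*(X'))}{\varphi(c^*(X'))}.\tag{2}$$

**Definition 2.** For $x\in T$, $m\in\Lambda$, $z\in T^\vee$ and $n\in P$, let

$$K(X,X';Z,Z')=\sum_{w\in W}(wx)^nz^{wm}\,\Omega_m(\mathcal T^0_w)\,\Phi(wX,Z)\,\Phi(wX',Z').$$

**Proposition 2.** *(i) The function $t^{\langle n,\rho^\vee\rangle}K$ is invariant under the diagonal action of $W$ on $(Z,Z')$.*

*(ii) The kernel $K$ has no pole on $X^\beta\in q^{\mathbb Z}$, and there $K(s_\beta X,X')=K(X,X')$.*

*(iii) Let $\Pi_t(z)=\prod_{\alpha\in R}\varphi(z^{\alpha^\vee})/\varphi(tz^{\alpha^\vee})$. There is a constant $\kappa$, depending only on $G,s,t$, such that*

$$\oint_{T^\vee}\Pi_t(z)\,K(X,X';z,z^{-1})=\kappa\,\delta_{m,0}\,\Omega_0(s\mathfrak g).$$

*Proof.* Take logarithms with $u-u'=m$ and $v+v'=n$. By (2), the function $t^{\langle n,\rho^\vee\rangle}K$ is a constant multiple of

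$$\sum_wE(wu,v)\,E(wu',v')\prod_{\alpha>0}\frac{[\langle\alpha,wu\rangle-k]}{[\langle\alpha,wu\rangle]}.\tag{3}$$

(i) Apply a simple reflection $s_\alpha$ to $v,v'$, and expand the terms $w$ and $s_\alpha w$ by the dual of Proposition 1(3). The mixed products cancel because $[\,\cdot\,]$ is odd. The other two products recover their original coefficients by the Weierstrass relation

$$[k]^2[a+b][a-b]-[b]^2[a+k][a-k]=[a]^2[k+b][k-b],$$

with $a=\langle\alpha,wu\rangle$ and $b=v_\alpha$.

(ii) Suppose $\langle\beta,u\rangle\in\mathbb Z$, and displace $u,u'$ by $\epsilon\beta^\vee$. By Lemma 3(i), to first order

$$E(w(u+\epsilon\beta^\vee),v)=e_0+e_1\epsilon,\qquad E(w(s_\beta u+\epsilon\beta^\vee),v)=e_0+e_2\epsilon,$$

and similarly with primes. The theta product in (3) is $p(\epsilon)=p_{-1}/\epsilon+p_0+\cdots$ at $w$, and is $p(-\epsilon)$ at $ws_\beta$. So the sum of these two terms tends to

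$$p_{-1}\big((e_1+e_2)e_0'+e_0(e_1'+e_2')\big)+2p_0e_0e_0'.$$

This is finite and symmetric in $e_1,e_2$.

(iii) Call the integral $J(X,X')$. The function (3) satisfies the equations of Proposition 1(2) in both $Z$ and $Z'$. After integration against $\Pi_t$ the two operators give the same result. To see this, substitute $z\mapsto q^{-\nu}z$, which turns $\Pi_t(z)A_\nu(z)$ into $\Pi_t(z)A_\nu(z^{-1})$. No pole is crossed: by (i) we may take $\nu$ dominant, and then Proposition 1(1) applies.

Thus $\sum_\nu(X^\nu-X'^\nu)\,J=0$ for each component of $R$, and $J=0$ unless $m$ is central. For central $m\ne0$, the factor $z^m$ makes the integral vanish.

Now let $m=0$. By (ii), $J$ vanishes on $x^\beta=q^j$ for $j\neq0$. Hence $J/\Omega_0(s\mathfrak g)$ is holomorphic on $T$. By Lemma 3(ii) it is $O(e^{\epsilon|\operatorname{val}x|})$ for every $\epsilon>0$, so it is constant. ∎

## 4. Symplectic duality for $M$

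### 4.1. The index and the half-index

**Definition 3.** The *half-index* of $M$ is

$$I_M=\frac1{|W_H|}\oint_{T_H}\Omega_0(N-\mathfrak h).$$

For dominant $n$ and $|z|=1$, the *index* of the reduction is

$$F(z,n)=\frac1{|W_H|}\sum_{m\in\Lambda_H}\oint_{T_H}\big(K\cdot\Omega_m(-s\mathfrak g)\big)\big|_{\tilde x}\ \Omega_m(N-\mathfrak h).$$

The product in parentheses is formed on $T$. By Proposition 2(ii) it is holomorphic near $\tilde x$. If $w\notin W^e$, then one of the equations of $T^*\mathcal B\subset\mathcal B\times\mathfrak g$ is nonzero at $(w,e)$. Its weight becomes trivial at $\tilde x$, so the term $w$ vanishes. Therefore

$$F=\frac1{|W_H|}\sum_{m,\,w\in W^e,\,\gamma,\,\gamma'}z^{wm}Z^\gamma Z'^{\gamma'}\oint(w\tilde x)^nf,\qquad f=\Omega_m(\mathcal T_w)\,\Phi_\gamma(w\tilde X)\,\Phi_{\gamma'}(w\tilde X').\tag{4}$$

In (4) we integrate over one generic torus close to $|x|=1$, chosen independently of $t$.

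Away from its poles, $\Omega_m(\mathcal T_w)=O(t^{\Delta(\operatorname{val}X)+\Delta(\operatorname{val}X')})$. So (b), Lemma 3(ii) and Cauchy's inequalities give, for some $\epsilon>0$,

$$f=O\big(e^{-\epsilon(|m|+|\operatorname{val}x|+|\gamma|+|\gamma'|)}\big)\tag{5}$$

at a fixed distance from the poles. In particular, (4) converges absolutely.

### 4.2. Main theorems

Put

$$g(x)=\frac{\varphi(st^{1/2}x)}{\varphi(t^{1/2}x)},\qquad g_0(x)=\frac{\varphi(tx)}{\varphi(sx)}.$$

**Theorem 1.** *Let $M$ be strongly tempered and anomaly-free. There is a finite $W$-invariant multiset $\Theta=-\Theta$ in $\Lambda\setminus0$, independent of $s$ and $t$, such that*

$$F(z,0)=\prod_{\alpha\in R}g_0(z^{\alpha^\vee})\prod_{\theta\in\Theta}g(z^\theta).$$

*Suppose moreover that no $m\in\Lambda_H$ with $\Delta(m)=\frac12$ is proportional to a coroot of $G$. Then $\Theta$ has no repetitions, and each of its elements is $W$-conjugate to such an $m$.*

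The factors $g_0$ come from the normalization of $\psi$. The remaining product is the index of free twisted hypermultiplets with weights $\Theta$.

**Theorem 2.** *With this $\Theta$, identity (1) holds for all $|s|,|t|<1$.*

The proofs occupy Section 5.

### 4.3. Examples

The table lists the nilpotent $e$ by its partition or Bala–Carter label. We have $H=PGL_2$ in the first five rows, $H=SO_l$ with $l\ge3$ in the sixth, and $H=GL_l$ in the last. In the last row $S=T^*\mathbb C^l$, and otherwise $S=0$.

| $G$ | $e$ | $N$ | $\Theta$ |
|---|---|---|---|
| $PGL_2^3$ | $0$ | $2s\mathfrak h$ | $(\mathbb C^2)^{\otimes3}$ |
| $PGL_6$ | $(3,3)$ | $(s^2+s^3)\mathfrak h+s^2+s^3$ | $\wedge^3\mathbb C^6$ |
| $PSp_{10}$ | $(5,5)$ | $(s^3+s^5)\mathfrak h+s^2+s^4$ | spin |
| $PSO_{12}$ | $(6,6)$ | $(s^3+s^5)\mathfrak h+s^2+s^4+s^6$ | half-spin |
| $E_7^{\rm ad}$ | $E_6$ | $(s^5+s^9)\mathfrak h+s^2+s^6+s^8+s^{12}$ | $\mathbf{56}$ |
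| $SO_l\times SO_{l+2j+1}$ | $0,\ (2j+1,1^l)$ | $s\mathfrak h+s^{j+1}\mathbb C^l+\sum_{i=1}^js^{2i}$ | std $\otimes$ std |
| $GL_l\times GL_l$ | $0$ | $s\mathfrak h+s^{1/2}S$ | $T^*(\mathbb C^l\otimes\mathbb C^l)$ |

Condition (a) follows from classical invariant theory. For $E_7$, the two vectors in $\mathfrak h$ have invariants of degrees $10,14,18$. Together with $2,6,8,12$, these are the degrees of $E_7$. Condition (c) is immediate, and $\Delta(m)=\frac12\sum|m_i|$ in standard coordinates on $\Lambda_H$.

In each row, the $m$ with $\Delta(m)=\frac12$ lie in a single minuscule $W$-orbit up to sign. At $s=0$ the left side of (1) is the Hilbert series of $\mathbb C[\mathfrak h]^H$, so $\Theta$ is not empty. Theorem 1 now gives the last column. These are the dual representations expected from [BSV], [WZ].

**Note 1.** In general we construct $\Theta$ geometrically, in Section 5.4. Beyond such examples, we do not prove that it is the character of an actual representation, or that it matches the tables of [MWZ]. We also do not treat hyperspherical varieties that fail (a) or (b).

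## 5. Factorization and wall crossing

Fix a dominant chamber $C$, with dual cone $C^\vee$. The main step is the following statement.

**Theorem 3.** *There are series $V_C$ and $V'_C$, supported in $\Lambda\cap C^\vee$, with constant term $1$ and absolutely summable coefficients, such that*

$$F(z,n)=s^{a(n)}\,V_C(Z)\,V'_C(Z')\qquad\text{for all }n\in P\cap\overline C.$$

We regard these series as the vertex functions of the point in Lemma 2.

### 5.1. Residues

The poles of $f$ have bounded order. They lie on hypersurfaces $x^\nu\in s^{j/2}q^{\mathbb Z/2}$, where $\nu$ is a weight of $\mathfrak g\oplus S$ and $j$ belongs to a finite set independent of $t$.

For a given $w$, orient each edge by a vector $b$ with $wb\in C^\vee$. Move the valuation of the contour to infinity along one such vector. This does not increase $|(w\tilde x)^n|$ for $n\in\overline C$, so by (5) the integral is the sum of the residues crossed. Each residue is an integral of the same kind over a smaller torus, with coefficients polynomial in $n$. Repeat the procedure with an edge tangent to that torus.

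The poles are periodic, so the contours can be kept at a fixed distance from them. Thus (5) bounds every residue, and we obtain an absolutely convergent expansion

$$\oint(w\tilde x)^nf=\sum_p(w\tilde p)^nP_p(n),\qquad n\in P\cap\overline C,$$

with polynomials $P_p$.

Each point $p$ is uniquely of the form $yq^{b_0}$, where $b_0\in\Lambda_H\otimes\mathbb Q$ and $y$ is a torsion point times an element of $s^{\Lambda_H\otimes\mathbb Q}$. Only finitely many $y$ occur, and $b_0$ has bounded denominator. Set

$$b=b_0+\tfrac m2,\quad b'=b_0-\tfrac m2,\quad d=wb+\gamma,\quad d'=wb'+\gamma'.$$

Then

$$F(z,n)=\sum_{d,d'}c_{d,d'}(n)\,Z^dZ'^{d'}.\tag{6}$$

By our choice of directions, $wb_0$ lies within $O(1/|\log t|)$ of the pointed cone $C^\vee$. So each $c_{d,d'}$ is a finite sum, and is an exponential polynomial in $n$. For small $t$ it also follows that $d+d'\in C^\vee$ whenever $d+d'\in\Lambda$ and $c_{d,d'}\ne0$.

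### 5.2. The integrand near a pole

Fix $y$ and the common class of $b,b'$ modulo $\Lambda_H$. Let $\Gamma\subset T_H\times\mathbb C^\times_s$ be the closed subgroup generated by $(y,s)$ and $(e^{2\pi ib},1)$. A weight $c$ is trivial on $\Gamma$ exactly when $c(yq^b)\in q^{\mathbb Z}$, and we then call it *fixed*. Let $H_y$ be the connected centralizer of $\Gamma$ in $H$, and let $W_y$ be its Weyl group.

Let $\hat Y=Y\times\mathfrak h$, where the coordinates on $\mathfrak h$ have weight $s^{-1}$. Pairing $\mu$ with $\mathfrak h$ gives an invariant function $\mathsf w$ on $\hat Y$.

Define $\mathcal A_b\subset\hat Y^\Gamma$ by the vanishing of the coordinates on $\mathcal S\times S$ with $\langle c,b\rangle>0$ and of the coordinates on $\mathfrak h$ with $\langle c,b\rangle\ge0$. Since $\mathsf w$ is invariant and linear in $\mathfrak h$, it vanishes on $\mathcal A_b$. Below, a subscript $b>0$ selects the weights with $\langle c,b\rangle>0$.

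**Lemma 4.** *There are equivariant $K$-theory classes $A_{b,d}$ and $A'_{b,d}$ on $\hat Y^\Gamma$, supported on $\mathcal A_b$, with coefficients in holomorphic germs at $y$, such that*

$$f(\eta q^{b_0})=\frac{(A_{b,d}\,A'_{b',d'})|_w}{\lambda(T_w^*\hat Y^\Gamma)}\cdot\frac{\lambda(\mathfrak h_y)}{\lambda(\mathfrak h_{y,b>0})\,\lambda(\mathfrak h_{y,b'>0})}\tag{7}$$

*for $\eta$ near $y$. They satisfy $\sigma A_{b,d}=A_{\sigma b,d}$ and $\sigma A'_{b,d}=A'_{\sigma b,d}$ for $\sigma\in W_y$.*

*Proof.* **The factor from $T^*\mathcal B$.** We first let $\eta$ vary in $T$, near $\tilde y$. Let $\mathcal F_w$ be the sum of the fixed weights among the $s(w\eta)^\alpha$, $\alpha>0$, and put

$$B_w(b,d)=t^{\langle\rho,wb\rangle}\,\psi_{d-wb}\big(w(\eta q^b)\big)\,\lambda(\mathcal F_w).$$

By Proposition 1(1), $B_w$ is holomorphic and divisible by $\lambda(\mathcal F_{w,b>0})$. By Lemma 3(i), $B_w=B_{ws_\beta}$ on $\eta^\beta=1$ for each fixed root $\beta$.

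These two conditions imply that $(B_w)$ is a class supported on the locus $\mathcal A\subset(T^*\mathcal B)^\Gamma$ where the coordinates $\mathfrak g_{b>0}$ vanish. Indeed, $\mathcal A$ is an attracting set, so it has an affine paving. Its $K$-theory is therefore a free submodule of full rank in the $K$-theory of the fixed points. Membership can be tested at primes of height one. There the localization theorem reduces the question to points, affine lines and projective lines, and gives exactly our two conditions.

By (2), the factor from $T^*\mathcal B$ is

$$\frac{B_w(b,d)B_w(b',d')}{\lambda(\mathcal F_w)^2}\prod_{\alpha>0}t^{-\langle\alpha,wb'\rangle}\frac{\vartheta(s(wX')^\alpha)}{\vartheta(q(wX')^\alpha)}=\frac{B_w(b,d)\,B_w(b',d')\,\varepsilon_w}{\lambda(T_w^*(T^*\mathcal B)^\Gamma)}.$$

The unit $\varepsilon_w$ depends only on the class of $b'$. It is a function of the tautological line bundles, so it is a $W_y$-invariant $K$-theory class.

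**The factor $\Omega_m(U)$.** Weights that are trivial on $T_H$ contribute constants. The remaining part of $U$ can be written as $U_++U_+^*$. Let

$$\ell_c(b)=t^{\langle c,b\rangle/2}\,\frac{\varphi(tcq^{\langle c,b\rangle})}{\varphi(cq^{\langle c,b\rangle})},$$

multiplied by $1-c$ if $c$ is fixed. Extend this multiplicatively. By (2), $\Omega_m(U)$ is a constant times $\ell_{U_+}(b)\,\ell_{U_+^*}(b')/\lambda(U^\Gamma)$. Inspection of the zeros and poles shows that $\ell_{U_+}(b)$ and $\ell_{U_+^*}(b)$ are units times $\lambda(U^\Gamma_{b>0})$. The four parts of $U$ now contribute as follows.

- The part $s^{1/2}S$ gives the Koszul class of the equations of $\mathcal A_b$ in $S^\Gamma$.
- The part $-\mathfrak h$ gives the last fraction in (7).
- The part $-s\mathfrak h$ gives $\lambda((s\mathfrak h)^\Gamma_{b\le0})\,\lambda((s\mathfrak h)^\Gamma_{b'\le0})/\lambda((s\mathfrak h)^\Gamma)$. Inverting all the weights changes this by units, and produces the Koszul classes and the denominator for the factor $\mathfrak h$ of $\hat Y$.
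- The part $s\mathfrak g_e-s\mathfrak g$ is minus the character of the equations of $\mathcal S\subset\mathfrak g$. The fixed equations with $\langle c,b\rangle>0$ vanish identically on $\mathcal A$. Koszul pullback of $B$ along the other fixed equations gives a class on $\tilde{\mathcal S}^\Gamma$, supported on $\mathcal A$. Its restrictions are $B_w/\lambda((s\mathfrak g-s\mathfrak g_e)^\Gamma_{b>0})$, as required.

Absorbing the units proves (7).

**Equivariance.** The only choice that is not $W_y$-invariant is $U_+$. The ratio $\ell_c/\ell_{c^*}$ is a unit depending only on the class of $b$. Hence $\sigma\ell_{U_+}(b)=e_\sigma\ell_{U_+}(\sigma b)$ for a cocycle $e_\sigma$ of units, and $\ell_{U_+^*}$ has the inverse cocycle. It suffices to show that $e_\sigma$ is a coboundary. Since $W_y$ is finite, this holds if the character $\sigma\mapsto e_\sigma(y)$ is trivial.

This character does not depend on $U_+$. For a reflection $s_\alpha$, choose $U_+$ stable under $s_\alpha$ apart from the weights with $s_\alpha c=c^*$. These are the weights $c=s^{1/2}x^{j\alpha/2}$, and they come from $S$ and $\mathfrak g_{-1}$. Each contributes

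$$t^{\langle c,b\rangle}\,\vartheta(tc(yq^b))/\vartheta(c(yq^b)).$$

Since $(yq^b)^\alpha\in q^{\mathbb Z}$, this equals $1$ for even $j$. For odd $j$ it is a sign independent of $j$. The product is $1$ by (c). ∎

### 5.3. The theta pairing

**Proposition 3.** *We have $c_{d,d'}(n)=s^{a(n)}c_{d,d'}$, where the matrix $(c_{d,d'})$ is supported on $\Lambda\times\Lambda$ and has rank at most one.*

*Proof.* Both sides are exponential polynomials, so we may take $n=j\xi$ with $\xi\in C$ and $j\gg0$. The assertion concerns only finitely many residues at a time.

Replace $A$ and $A'$, equivariantly, by algebraic classes that agree with them to high order at $y$. We also require these to vanish to high order at the finitely many other isolated intersection points of the hypersurfaces $c=1$, with $c$ a fixed weight. Then (7) becomes a rational function. For large $j$ the procedure of Section 5.1 applies to it. Its only nonzero iterated residues are at $y$, where they equal those of $f$.

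So the contribution of $(y,b,b')$ to $|W_H|\,c_{d,d'}(n)$ is the integral of this rational function over the initial contour. Summing over $w$ and using localization, we get the constant term of

$$\frac{\lambda(\mathfrak h_y)}{\lambda(\mathfrak h_{y,b>0})\lambda(\mathfrak h_{y,b'>0})}\ \chi\big(\hat Y^\Gamma,A_{b,d}\otimes A'_{b',d'}\otimes L_n\big).$$

The first factor is a Laurent polynomial. The character converges on the contour, because $\mathcal A_b\cap\mathcal A_{b'}$ is proper over a vector space whose weights have modulus less than $1$ there.

Induce $A_{b,d}$ to $H_y$ from a Borel subgroup preserving $\mathcal A_b$, and call the result $\mathbf A$. Its fixed point restrictions are the sums of $A_{b,d}/\lambda(\mathfrak h_{y,b>0})$ over the $W_y$-orbit of $b$. Define $\mathbf A'$ in the same way. By Weyl's integration formula, the total contribution of the two orbits is

$$|W_y|\ \chi\big(\hat Y^\Gamma,\mathbf A\otimes\mathbf A'\otimes L_n\big)^{H_y}.\tag{8}$$

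To compare the expansions in this step, lift the classes to an auxiliary $\mathbb C^\times$ that contracts all affine directions. The identity then holds for power series in the new parameter. Both sides are Laurent polynomials in it, so we may set it equal to $1$.

The affine weights of $\mathcal A_b$ lie in an open half-space, so invariant functions are locally constant on the support of $\mathbf A$. By Serre vanishing, we may compute (8) on the smooth Deligne–Mumford stack $\mathfrak X=[\hat Y^{\Gamma,ss}/H_y]$, where the supports are proper.

We next find the critical points of $\mathsf w$ on $\mathfrak X$. A critical point on $\hat Y^\Gamma$ is critical on $\hat Y$. If it is $H_y$-semistable then it is $H$-semistable, because an optimal destabilizing cocharacter can be chosen to commute with $\Gamma$ [Ke]. Its $\mathfrak h$-component lies in its stabilizer, and so is zero. It therefore lies on the free orbit of Lemma 2, along which $\mathsf w$ is Morse–Bott.

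This orbit has $\Gamma$-fixed points only if $b\in\Lambda_H$ and $y$ lies in one particular $W_H$-orbit. In that case the centralizer of $y$ is a Levi subgroup, and it acts transitively on the fixed points. So $\mathsf w$ has exactly one critical point on $\mathfrak X$, which is nondegenerate and has trivial stabilizer. In all other cases it has none.

If the critical point is a component of $\mathfrak X$, its contribution is a product of two ranks. On every other component, $D=\mathsf w^{-1}(0)$ is a divisor with equivariantly trivial normal bundle. For coherent sheaves $\mathcal E,\mathcal E'$ on $D$ there is a triangle

$$\mathcal E\otimes^L_D\mathcal E'[1]\to\mathcal E\otimes^L_{\mathfrak X}\mathcal E'\to\mathcal E\otimes_D^L\mathcal E'.$$

Its long exact sequence shows that, for $i\gg0$,

$$\chi(\mathcal E\otimes^L_{\mathfrak X}\mathcal E')=\operatorname{length}\operatorname{Tor}^D_{2i}(\mathcal E,\mathcal E')-\operatorname{length}\operatorname{Tor}^D_{2i+1}(\mathcal E,\mathcal E').$$

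This is Hochster's theta pairing [Ho]. It vanishes when $D$ is smooth. Otherwise it factors through the Grothendieck group of the singularity category of a nondegenerate quadric, which has rank at most one [Kn].

Both $\mathbf A$ and $\mathbf A'$ are supported on $D$, and twisting by $L_n$ multiplies the pairing by $s^{a(n)}$. Finally, (8) shows that conjugate points $y$ contribute equally. This proves the proposition. ∎

### 5.4. Limits along the walls

**Proposition 4.** *Let $\xi\in P$ be a generic point of $C$ or of a facet of $C$. For small $t$, coefficientwise in $z$,*

$$\lim_{j\to\infty}s^{-a(j\xi)}F(z,j\xi)=Q(z)\,Q(z^{-1}).$$

*If $\xi\in C$, then $Q=1$. For a facet, $Q=\prod_{i=1}^lg(z^{\theta_i})$ with nonzero $\theta_i\in\Lambda\cap C^\vee$ orthogonal to the facet, and $Q$ has an additional factor $g_0(z^{\alpha^\vee})$ if the facet is orthogonal to a simple coroot $\alpha^\vee$.*

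*Proof.* **Removing the series $\Phi$.** The terms of (4) with $\langle\xi,\gamma+\gamma'\rangle>0$ contribute $O(C_0^jq^{j/2})$, with $C_0$ independent of $t$. We may discard them. If $\xi$ is regular, this leaves $\gamma=\gamma'=0$, and we put $(\tilde H,\tilde Y)=(H,Y)$ and $\delta=wm$.

Suppose instead that $\langle\xi,\alpha^\vee\rangle=0$. Choose a central extension of $G$ by $\mathbb C^\times$ with a weight $\omega$ of central degree one such that $\langle\omega,\alpha^\vee\rangle=1$. We can use $G\times\mathbb C^\times$, unless $\alpha$ is a short root of a factor $SO_{2i+1}$, in which case we use $GSpin_{2i+1}$. Let $\tilde H$ be the preimage of $H$.

The weights $c_1=(wx)^\omega$ and $c_2=(wx)^{\omega-\alpha}$ define a rank two bundle $\mathbb E$ over $G/P_\alpha$, and $T^*\mathcal B$ is the reduction of $T^*\mathbb E$ by $\mathbb C^\times$. Define $\tilde Y$ by using $T^*\mathbb E$ in place of $T^*\mathcal B$.

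In the terms $w$ and $s_\alpha w$, the factor $z^{wm}$ and the factors belonging to $\alpha$ add up to

$$g_0(z^{\alpha^\vee})g_0(z^{-\alpha^\vee})\sum_{\tilde m}z^{\delta}\oint_{\mathbb C^\times}\Omega_{\tilde m}(c_1+c_2+c_1^*+c_2^*-1-s).$$

Here $\tilde m$ runs over the lifts of $m$, we put $\delta=wm-\langle\omega,w\tilde m\rangle\alpha^\vee$, and the contour separates the poles of the $c_i$ from those of the $c_i^*$. To check this, take residues at $c_i(X),c_i(X')\in q^{\mathbb Z_{\le0}}$. Then use Proposition 1(4) and Euler's transformation

$${}_2\phi_1(t,tX;qX;q,sZ)=g_0(Z)\,{}_2\phi_1(s,sX;qX;q,tZ).$$

In both cases it remains to find the limit for the sum

$$F^0=\frac1{|W_H|}\sum_{\tilde m,w}z^\delta\oint(w\tilde x)^{j\xi}\,\Omega_{\tilde m}(\tilde{\mathcal T}_w),$$

where $\tilde{\mathcal T}$ is the cotangent complex of the reduction of $\tilde Y$ by $\tilde H$. In the second case, with $k_i=\langle c_i,\tilde m\rangle$, the function $\Delta$ is replaced by

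$$\tilde\Delta(\tilde m)=\Delta(m)+\tfrac12\big(|k_1|+|k_2|-|k_1-k_2|\big),\tag{9}$$

which is still positive for $\tilde m\neq0$.

**The semistable locus.** Take a closed orbit in the $\xi$-semistable part of $\mu^{-1}(0)\subset\tilde Y$. Let $H_0$ be its stabilizer and $S_0$ its symplectic slice [Lo]. Then $\dim S_0=2\dim H_0$. On cocharacters of $H_0$ we have $\langle\xi,\delta\rangle=0$ and $\tilde\Delta=\frac14|S_0|-\frac12|\mathfrak h_0|$.

Perturb $\xi$ into $C$. In the second case this means twisting by a small power of $\det\mathbb E$. The perturbation gives a character of $H_0$. By Lemma 2, the points of the zero fiber in $S_0$ that are semistable for this character have trivial stabilizers.

We claim that the identity component of $H_0$ is a torus. For regular $\xi$ this holds because $H_0$ lies in a Borel subgroup. In the second case, the genericity of $\xi$ leaves only one alternative: the identity component is generated by $\mathbb C^\times$ and the root subgroup $SL_2$. Then $S_0=T^*\mathbb C^2\oplus S_1$ with $\dim S_1=4$, and positivity of $\tilde\Delta$ forces $S_1=\operatorname{Sym}^3\mathbb C^2$. Take a vector in $\mathbb C^2$ together with the cube of a linear form not vanishing on it. This is a semistable point of the zero fiber, and it is fixed by an element of order three. That is a contradiction.

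Let $l=\dim H_0$. Positivity of $\tilde\Delta$ shows that the weights $\pm\chi_1,\dots,\pm\chi_l$ of $S_0$ span. Making at most one coordinate in each pair nonzero gives a semistable point of the zero fiber, unique up to the identity component of $H_0$. Its stabilizer is trivial. Hence $H_0=(\mathbb C^\times)^l$, acting on $S_0=T^*\mathbb C^l$ in the standard way.

Our closed orbit therefore lies in the closure of the orbit of Lemma 2, so it is unique. By the slice theorem, the $\xi$-semistable stack is the product of $l$ copies of $[\{x_1x_2=0\}/\mathbb C^\times]$.

Let $\pm\theta_i$ be the values of $\delta$ on the basis of cocharacters dual to the $\chi_i$. They are orthogonal to the facet, since $\xi$ is generic. They are nonzero, since the perturbed character is nontrivial on each factor.

**The limit.** Expand the coefficient of $z^\delta$ in $F^0$ in powers of $t^{1/2}$, with $q=st$. We have

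$$\Omega_{\tilde m}(\tilde{\mathcal T}_w)=t^{\tilde\Delta(\tilde m)}\,\mathcal J/\lambda(\tilde{\mathcal T}_w^{\tilde m}),$$

where $\tilde{\mathcal T}^{\tilde m}_w$ is the part fixed by $\tilde m$. The coefficients of $\mathcal J$ are universal polynomials in the exterior powers of the $\tilde m$-weight components of $\tilde{\mathcal T}$.

By localization and Weyl integration, each coefficient of $F^0$ is therefore a sum of Euler characteristics, twisted by $L_{j\xi}$, over the $\tilde m$-fixed loci of the reduction. For $j\gg0$, Serre vanishing replaces these loci by their semistable parts. (In the second case we first take $\mathbb C^\times$-invariants, which gives a variety projective over an affine one.) We can thus compute in the slice. After division by $s^{a(j\xi)}$, each coefficient stabilizes to that of

$$\prod_{i=1}^l\ \sum_{m\in\mathbb Z}z^{m\theta_i}\oint_{|c|=s^{1/2}}\Omega_m(c+c^*-1-s)=\prod_{i=1}^lg(z^{\theta_i})\,g(z^{-\theta_i}).$$

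The last equality is abelian mirror symmetry [KS]. Summing residues, the integral equals

$$t^{|m|/2}\frac{\varphi(s)}{\varphi(t)}\,{}_2\phi_1(t,t;q;q,sq^{|m|}),$$

and Heine's transformation identifies this with the coefficient of $x^m$ in $g(x)g(x^{-1})$.

It remains to pass from coefficients to values. The coefficient of $t^{i/2}$ is a sum of constant terms of $(w\tilde x)^{j\xi}$ times rational functions. Their denominators are products of binomials from a fixed finite list, and their numerators have degree $O(i+1)$. Weighted vector partition functions are exponential polynomials on the cones of a finite fan [SV]. So this coefficient is an exponential polynomial in $j$ for $j\ge C_1(i+1)$, and it has already stabilized in that range.

On a fixed disc in $t^{1/2}$, the coefficient of $z^\delta$ in $s^{-a(j\xi)}F^0$ is holomorphic and bounded by $C_2^j$. For small $t$, Cauchy's inequalities show that the terms with $C_1(i+1)>j$ have sum tending to zero. ∎

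### 5.5. Proof of Theorem 3

Insert Proposition 3 into (6), and apply Proposition 4 with $\xi\in C$. Since $d+d'\in C^\vee$, we get $\sum_dc_{d,-d}z^{2d}=1$. In particular $c_{0,0}=1$. The rank condition now gives $c_{d,d'}=c_{d,0}\,c_{0,d'}$. We take $V_C=\sum c_{d,0}z^d$ and $V_C'=\sum c_{0,d}z^d$. Their coefficients are summable because (6) converges absolutely at $n=0$. ∎

### 5.6. Proof of Theorem 1

Fix a facet of $C$. Let $\mathsf v$ and $\mathsf v'$ be the parts of $V_C$ and $V'_C$ supported on the ray orthogonal to the facet, divided by $Q$. They are power series in one variable $x$, with constant term $1$. By Theorem 3 and Proposition 4,

$$\mathsf v(x)\,\mathsf v'(x^{-1})=1\qquad\text{for }|x|=1.$$

By Jensen's formula, the means of $\log|\mathsf v|$ and $\log|\mathsf v'|$ over the circle are nonnegative. Their sum is zero, so neither series vanishes in the disc. Liouville's theorem then gives $\mathsf v=\mathsf v'=1$.

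Define $V_{\sigma C}(z)=V_C(\sigma^{-1}z)$ for $\sigma\in W$, and similarly $V'_{\sigma C}$. Let $C_1$ and $C_2$ be any two adjacent chambers, and let $n$ lie on their common facet. Theorem 3, together with Proposition 2(i) if the wall is orthogonal to a coroot, gives

$$V_{C_1}(z)\,V'_{C_1}(z^{-1}q^n)=V_{C_2}(z)\,V'_{C_2}(z^{-1}q^n).$$

Here we have rescaled $z$ by $q^{-n/2}$. The prefactors $s^{a(n)}$ cancel, since both are the weight of $L_n$ on the closed semistable orbit. Let $n$ tend to infinity in the facet. If $Q$ is the factor of this facet as seen from $C_1$, we obtain

$$\frac{V_{C_1}(z)}{Q(z)}=\frac{V_{C_2}(z)}{Q(z^{-1})}.$$

Now join $C$ to $-C$ by a gallery that crosses each wall once, with factors $Q_i$. Then

$$\frac{V_C(z)}{\prod_iQ_i(z)}=\frac{V_{-C}(z)}{\prod_iQ_i(z^{-1})}.$$

The left side is supported in $C^\vee$ and the right side in $-C^\vee$, so both equal $1$. The same argument applies to $V_C'$. We have proved the product formula

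$$V_C(z)=V'_C(z)=\prod_iQ_i(z).$$

Let $\Theta$ consist of all the $\pm\theta$ that occur in the $Q_i$. Theorem 3 at $n=0$ gives the stated formula for $F(z,0)$. The logarithm of this product determines $\Theta$, so $\Theta$ is $W$-invariant by Proposition 2(i).

For the last assertion, recall that each $\theta$ is $W$-conjugate to the value of $\delta$ on a cocharacter with $\tilde\Delta=\frac12$. On a wall orthogonal to a coroot, (9) would then give an $m$ proportional to a coroot with $\Delta(m)=\frac12$, which is excluded. On any other wall $\delta=wm$, and the $\theta_i$ are linearly independent, so $l\le1$. ∎

### 5.7. Proof of Theorem 2

Multiply $F(z,0)$ by $\Pi_t(z)$ and integrate over $T^\vee$. By Proposition 2(iii) the result is $\kappa I_M$. Since $\Pi_t\prod_\alpha g_0(z^{\alpha^\vee})=\Pi_s$, Theorem 1 gives

$$\kappa\,I_M=\oint_{T^\vee}\Pi_s(z)\prod_{\theta\in\Theta}g(z^\theta).$$

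The constant $\kappa$ does not depend on $M$. To find it, take $H=1$, $S=0$ and $e$ regular. Conditions (a)–(c) hold, $\Theta$ is empty, and

$$I_M=\prod_{i=1}^r\frac{\varphi(qs^{d_i-1})}{\varphi(s^{d_i})}.$$

Macdonald's constant term identity [Che] states that this product equals $\frac{\varphi(q)^r}{|W|\varphi(s)^r}\oint\Pi_s$. Hence $\kappa=|W|\varphi(s)^r/\varphi(q)^r$.

This proves (1) for $0<s<1$ and small generic $t>0$. Both sides are holomorphic in $s^{1/2}$ and $t^{1/2}$ on the unit bidisc, so (1) holds there. ∎
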